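# A short proof of Johnson's theorem on continuous phase transitions on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson identified the event corresponding to the smallest positive fixed point of a threshold recursion on a Galton–Watson tree. The hard step is to show that a truncated recursion has only one positive fixed point. His proof of this step uses a martingale built from random permutations and a convex decomposition of offspring laws. We prove it by observing that a one-line polynomial recurrence preserves nonnegative coefficients. This gives a short, self-contained proof of the theorem under weaker hypotheses. We also give a self-contained proof of Johnson's criterion for criticality.

## 1. Introduction

### Definitions

Trees are rooted, ordered and locally finite. For a vertex $v$ of a tree $t$, let $n_t(v)$ be its number of children, and let $t(v)$ be the subtree formed by $v$ and its descendants. Write $\ell(t)$ for the number of children of the root.

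Fix an offspring law $\chi$, with Galton–Watson measure $\mathbb P$, and a *threshold function* $h:\{0,1,2,\dots\}\to\{1,2,\dots\}$. For a set $A$ of trees, put
$$
\Phi(A)=\{t:\ t(v)\in A\text{ for at least }h(\ell(t))\text{ children }v\text{ of the root}\}.
$$
A measurable set $A$ is an *interpretation* of $(\chi,h)$ if $\Phi(A)=A$ up to a null set. Define
$$
B_\ell(x)=\Pr[\mathrm{Bin}(\ell,x)\ge h(\ell)],\qquad \Psi(x)=\sum_{\ell\ge1}\chi(\ell)B_\ell(x).
$$
The map $\Psi:[0,1]\to[0,1]$ is continuous and nondecreasing, and $\Psi(0)=0$. The branching property gives $\mathbb P(\Phi(A))=\Psi(\mathbb P(A))$. So the probability of an interpretation is a fixed point of $\Psi$.

The pair $(\chi,h)$ is *$m$-supercordant* if the first nonzero derivative of $\Psi(x)-x$ at $0$ is the $m$th, and this derivative is positive.

A subtree $s$ of $t$ is *admissible* if it contains the root and $n_s(v)\ge h(n_t(v))$ for all $v\in s$. Let $\mathcal T_m$ be the set of trees having an admissible subtree $s$ with $n_s(v)\le m$ for all but finitely many $v\in s$.

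### The main theorem

**Theorem 1.** *Let $m\ge1$. Suppose that $\chi$ has a finite $m$th moment, that $\min(h(\ell),m)$ is nondecreasing in $\ell$, and that $(\chi,h)$ is $m$-supercordant. Then $\Psi$ has a smallest positive fixed point $x_0$, and $\mathcal T_m$ is an interpretation of probability $x_0$.*

*Moreover, every interpretation of positive probability contains $\mathcal T_m$ up to a null set. In particular, up to null sets, $\mathcal T_m$ is the only interpretation of probability $x_0$.*

### Previous results

Johnson [J, Theorem 1.8] proved that $\mathcal T_m$ is the interpretation associated with $x_0$, assuming that all moments of $\chi$ are finite and that $h$ is nondecreasing. I know of no other proof.

He deletes from $\Psi$ the terms with $h(\ell)>m$, shows that the truncated map has exactly one positive fixed point, and iterates $\Psi$ from that point. The middle step [J, Proposition 3.1] takes all of his Section 3 and nine auxiliary results. Its ingredients are:

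- a martingale built from a growing random permutation;
- a construction of "primitive critical" offspring laws by optional stopping;
- a decomposition of general critical laws into primitive ones;
- monotonicity of ratios of binomial tails;
- a comparison with a law whose top threshold is carried by a single degree.

His theorem also relies on two results of Johnson, Podder and Skerman [JPS]: the largest fixed point has an interpretation, and each fixed point has at most one.

### What is new

I keep Johnson's plan of truncating and then iterating. The contributions are as follows.

1. All five ingredients above are replaced by one short induction on the recurrence (5) below. This is the main simplification.
2. Uniqueness of the interpretation is proved directly in a few lines, in the stronger form stated in Theorem 1. No result of [J] or [JPS] is used.
3. Only $m$ moments are needed, and only $\min(h,m)$ has to be monotone. For $m=1$ there is no monotonicity condition.

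Sections 2 and 3 contain the whole proof of Theorem 1. For completeness, Section 4 proves the other main result of [J], the criterion for criticality. Johnson deduces that criterion from the main theorem of [JPS], whose proof uses the Kahn–Kalai–Linial inequality and a spine decomposition. Neither tool is needed here.

## 2. The truncated map has one positive fixed point

### Derivatives

For any function $g$ and any $\ell\geq1$,
$$
\frac{d}{dx}\,\mathbb E\,g(\mathrm{Bin}(\ell,x))=\ell\,\mathbb E[g(Y+1)-g(Y)],\qquad Y\sim\mathrm{Bin}(\ell-1,x).
$$
Iterating this identity gives
$$
|B_\ell^{(k)}(x)|\le(2\ell)^k\qquad(0\le x\le 1).\tag{1}
$$
So if $\chi$ has a finite $k$th moment, then $\Psi\in C^k[0,1]$, and its series and any subseries may be differentiated $k$ times term by term. The same identity gives $\Psi'=\sum_{\ell\ge1}w_\ell$, where for $0\le x<1$
$$
w_\ell(x)=\chi(\ell)\,\ell\,\Pr[\mathrm{Bin}(\ell-1,x)=h(\ell)-1]=c_\ell\,x^{h(\ell)-1}(1-x)^{\ell-h(\ell)}.\tag{2}
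$$
Here $c_\ell=\chi(\ell)\,\ell\binom{\ell-1}{h(\ell)-1}\ge0$, with $c_\ell=0$ if $h(\ell)>\ell$.

Assume the hypotheses of Theorem 1 until the end of its proof. By Taylor's theorem, there is a $\gamma>0$ such that
$$
\Psi'(x)-1=\gamma x^{m-1}+o(x^{m-1})\qquad(x\downarrow0).\tag{3}
$$

Let $1\le k\le m$, and let $I$ be a set of positive integers on which $h\ge k$. The union bound $\Pr[\mathrm{Bin}(\ell-1,x)\ge k-1]\le(\ell x)^{k-1}$ gives $w_\ell(x)/x^{k-1}\le\chi(\ell)\ell^k$ for $\ell\in I$. By dominated convergence,
$$
\lim_{x\downarrow0}\ \frac{1}{x^{k-1}}\sum_{\ell\in I}w_\ell(x)=\sum_{\ell\in I,\ h(\ell)=k}c_\ell<\infty.\tag{4}
$$

### The key lemma

Define the truncated map
$$
f(x)=\sum_{\ell\ge1,\ h(\ell)\le m}\chi(\ell)B_\ell(x).
$$
It is continuous and nondecreasing, and $0\le f\le\Psi$.

**Lemma 2.** *The map $f$ has exactly one fixed point $a$ in $(0,1]$, and $f(x)>x$ for $0<x<a$.*

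*Proof.* For $0<x<1$ we use the variable $u=x/(1-x)$, the classical substitution for Bernstein polynomials. It increases with $x$, and $u/x\to1$ as $x\downarrow 0$. By (2),
$$
w_\ell(x)=\frac{c_\ell\,u^{h(\ell)-1}}{(1+u)^{\ell-1}}.
$$
Define polynomials in $u$ by
$$
Q_1=1,\qquad Q_{n+1}=(1+u)\bigl(Q_n-c_nu^{h(n)-1}\bigr).\tag{5}
$$
By induction on $n$,
$$
\frac{Q_n(u)}{(1+u)^{n-1}}\;=\;1-\sum_{\ell<n}w_\ell(x)\;=\;\sum_{\ell\ge n}w_\ell(x)-\bigl(\Psi'(x)-1\bigr).\tag{6}
$$

Fix $n$ and put $k=\min(h(n),m)$. By the monotonicity hypothesis, $h(\ell)\ge k$ for all $\ell\ge n$. Divide (6) by $u^{k-1}$ and let $u\downarrow0$. By (3) and (4) the limit is finite. Hence $u^{k-1}$ divides $Q_n$, and the limit is the coefficient of $u^{k-1}$ in $Q_n$.

If $h(n)<m$, then $k=h(n)$, and the term $\Psi'-1$ contributes nothing to the limit. The coefficient of $u^{h(n)-1}$ in $Q_n$ is therefore
$$
\sum_{\ell\ge n,\ h(\ell)=h(n)}c_\ell\;\ge\;c_n .
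$$
So, by (5), **if $h(n)<m$ and $Q_n$ has nonnegative coefficients, then so does $Q_{n+1}$.**

If $h(n)<m$ for all $n\ge1$, then every $Q_n$ has nonnegative coefficients. The first equality in (6) then gives $\Psi'\le1$, contrary to (3). So there is a least $r\ge1$ with $h(r)\ge m$. By what we have shown,
$$
Q_r(u)=u^{m-1}R(u),
$$
where $R$ is a polynomial with nonnegative coefficients. Since $f'=\sum_{\ell<r}w_\ell+\sum_{\ell\ge r,\,h(\ell)=m}w_\ell$, the first equality in (6) yields
$$
\frac{(1+u)^{r-1}}{u^{m-1}}\,\bigl(f'(x)-1\bigr)=\sum_{\ell\ge r,\ h(\ell)=m}\frac{c_\ell}{(1+u)^{\ell-r}}\;-\;R(u).
$$
The right side is nonincreasing in $u>0$. Thus once $f'-1$ is negative, it stays negative.

Also, $f'-1$ is positive for small $x>0$. This follows from (3), because (4) with $k=m$ and $I=\{\ell\ge1:h(\ell)>m\}$ gives $\Psi'-f'=o(x^{m-1})$.

Since $f(0)=0$, there is therefore a $b\in(0,1]$ such that $f(x)-x$ is positive on $(0,b]$ and strictly decreasing on $[b,1]$. As $f(1)\le1$, the lemma follows. ∎

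## 3. Proof of Theorem 1

The map $\Phi$ preserves inclusion. It commutes with increasing unions and decreasing intersections, because the root has finitely many children.

**Step 1: an event of probability $a$.** We use the standard decreasing iteration (compare [D]). Let $D=\{t:h(\ell(t))\le m\}$, so that
$$
\mathbb P(D\cap\Phi(A))=f(\mathbb P(A))
$$
for measurable $A$. Let $K_0$ be the set of all trees, and let $K_{n+1}=D\cap\Phi(K_n)$. These sets decrease to a measurable set $K$ with $K=D\cap\Phi(K)$. So $\mathbb P(K)$ is a fixed point of $f$. By induction $\mathbb P(K_n)\ge a$ for all $n$, and Lemma 2 gives $\mathbb P(K)=a$.

A tree $t$ lies in $K$ if and only if it has an admissible subtree $s$ with $n_s(v)\le m$ for *every* $v\in s$. Indeed, if $t\in K$, keep exactly $h(\ell(t))\le m$ children $v$ of the root with $t(v)\in K$, and repeat at each kept child. Conversely, given such an $s$, we have $h(n_t(v))\le n_s(v)\le m$ for all $v\in s$. Induction on $n$ then shows that $t(v)\in K_n$ for all $v\in s$.

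**Step 2: the probability of $\mathcal T_m$.** An admissible subtree of $t$ consists of the root together with admissible subtrees of $t(v)$ for at least $h(\ell(t))$ children $v$. By induction, $\Phi^n(K)$ is therefore the set of trees having an admissible subtree $s$ with $n_s(v)\le m$ at all depths $\ge n$.

By local finiteness, these sets increase to $\mathcal T_m$. Hence $\mathcal T_m$ is measurable and $\Phi(\mathcal T_m)=\mathcal T_m$. Writing $\Psi^n$ for the $n$th iterate, we see that
$$
x_0:=\mathbb P(\mathcal T_m)=\lim_{n\to\infty}\Psi^n(a)
$$
is a fixed point of $\Psi$ with $x_0\ge a>0$. Moreover,
$$
0<y\le 1\ \text{ and }\ \Psi(y)\le y\quad\Longrightarrow\quad x_0\le y.\tag{7}
$$
Indeed, $f(y)\le\Psi(y)\le y$ forces $a\le y$ by Lemma 2, and then $\Psi^n(a)\le y$ for all $n$. In particular, $x_0$ is the smallest positive fixed point of $\Psi$.

**Step 3: minimality and uniqueness.** By (2) and (3),
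$$
\sum_{h(\ell)=1}\ell\chi(\ell)=\Psi'(0)\ge1 .
$$
So some $j\ge2$ has $h(j)=1$ and $\chi(j)>0$. Otherwise we would have $\chi(1)=h(1)=1$ and $\Psi(x)\equiv x$, contrary to (3).

Let $A$ be an interpretation with $\mathbb P(A)>0$, and put $C=A\cap\mathcal T_m$. Suppose the root has $j$ children, the first child's subtree lies in $A$, and the second child's subtree lies in $\mathcal T_m$. Since $h(j)=1$, the tree then almost surely lies in both sets. Hence
$$
\mathbb P(C)\ge\chi(j)\,\mathbb P(A)\,x_0>0.
$$
Also $\Phi(C)\subseteq\Phi(A)\cap\Phi(\mathcal T_m)=C$ up to a null set, so $\Psi(\mathbb P(C))\le\mathbb P(C)$. By (7), $\mathbb P(C)\ge x_0=\mathbb P(\mathcal T_m)$. Thus $\mathcal T_m\subseteq A$ up to a null set. ∎

**Remark.** The monotonicity hypothesis cannot be dropped. Take $\chi(3)=15/16$ and $\chi(32)=\chi(33)=1/32$, with $h(32)=1$ and $h=2$ elsewhere. By (9) below, $\Psi'(0)=1$ and $\Psi''(0)=45/8+33-31>0$, so the pair is $2$-supercordant. Every vertex has at least three children, so $\mathbb P(\mathcal T_2)=1$. But $\Psi(1/4)\le5/32+1/16<1/4$, so $\Psi$ has a fixed point in $(0,1/4)$.

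## 4. The criterion for criticality

In this section $h$ is an arbitrary threshold function. If $\chi$ has a finite $k$th moment, reading off the coefficient of $x^{k-1}$ in (2) gives the formula of [J, Theorem 1.2]:
$$
\Psi^{(k)}(0)=\sum_{\ell\ge k}(-1)^{k-h(\ell)}\binom{k-1}{h(\ell)-1}\chi(\ell)\,\ell(\ell-1)\cdots(\ell-k+1).\tag{8}
$$
In particular,
$$
\Psi'(0)=\sum_{h(\ell)=1}\ell\chi(\ell),\qquad
\Psi''(0)=\sum_{h(\ell)=2}\ell(\ell-1)\chi(\ell)-\sum_{h(\ell)=1}\ell(\ell-1)\chi(\ell).\tag{9}
$$

Let $\Pi_\infty$ be the space of offspring laws with all moments finite. It carries the metrizable topology in which $\chi_n\to\chi$ means that $\sum_\ell\ell^k|\chi_n(\ell)-\chi(\ell)|\to0$ for every $k$.

Call $\chi\in\Pi_\infty$ *critical* if, for every $\varepsilon>0$, every neighbourhood of $\chi$ contains a law $\pi$ such that $(\pi,h)$ has an interpretation with probability in $(0,\varepsilon)$. It is immediate from this definition that the critical laws form a closed set.

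**Theorem 3** ([J, Theorem 1.5]). *Let $\chi\in\Pi_\infty$ have more than one point of support. Then $\chi$ is critical if and only if $\Psi'(0)=1$ and $\Psi''(0)\le0$.*

We need one direction of the interpretability criterion of [JPS]. We prove it by the two-copy method of Aldous and Bandyopadhyay [AB], linearized as in [W] and [MS].

**Lemma 4.** *If $\chi$ has finite mean and $A$ is an interpretation of probability $p\in(0,1)$, then $\Psi'(p)\le1$.*

*Proof.* An *$n$-pair* is a pair of Galton–Watson trees that agree down to depth $n$ and grow independently from there. Its *type* in $\{0,1\}^2$ records which of the two trees lie in $A$.

Let $M_n$ be the conditional probability of $A$ given the tree down to depth $n$. The types $(1,0)$ and $(0,1)$ each have probability $d_n=\mathbb E[M_n(1-M_n)]$. The types $(1,1)$ and $(0,0)$ have probabilities
$$
p-d_n=\mathbb E[M_n^2]>0\qquad\text{and}\qquad1-p-d_n=\mathbb E[(1-M_n)^2]>0.
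$$
We have $d_0=p(1-p)>0$. Also $d_n\to0$, because $M_n\to\mathbf 1_A$ almost surely by martingale convergence.

Given that its root has $\ell$ children, an $(n+1)$-pair splits into $\ell$ independent $n$-pairs. It almost surely has type $(1,0)$ if one of these has type $(1,0)$, exactly $h(\ell)-1$ have type $(1,1)$, and the rest have type $(0,0)$. Hence
$$
d_{n+1}\ge d_n\sum_{\ell\ge1}c_\ell\,(p-d_n)^{h(\ell)-1}(1-p-d_n)^{\ell-h(\ell)}.
$$
Suppose $\Psi'(p)>1$. Then some $c_\ell$ is positive, so every $d_n$ is positive. Fatou's lemma and (2) give $\liminf d_{n+1}/d_n\ge\Psi'(p)>1$, which contradicts $d_n\to0$. ∎

*Proof of Theorem 3.* Suppose $\chi$ is critical. Choose laws $\chi_n\to\chi$, with maps $\Psi_n$, having interpretations of probabilities $p_n\in(0,1)$ with $p_n\to0$.

Rolle's theorem gives $\xi_n\in(0,p_n)$ with $\Psi_n'(\xi_n)=1$. By Lemma 4, $\Psi_n'(p_n)\le1$, so the mean value theorem gives $\eta_n\in(\xi_n,p_n)$ with $\Psi_n''(\eta_n)\le0$. By (1), $\Psi_n\to\Psi$ in $C^2[0,1]$. Hence $\Psi'(0)=1$ and $\Psi''(0)\le0$.

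Conversely, suppose $\Psi'(0)=1$ and $\Psi''(0)\le 0$. Since $\chi(1)<1$, formula (9) gives $j\ge2$ with $h(j)=1$ and $\chi(j)>0$.

First let $\Psi''(0)<0$. Then $\Psi(\varepsilon)<\varepsilon$ for all small $\varepsilon>0$. Fix such an $\varepsilon$, and let $\Psi_\theta$ be the map of the law $(1-\theta)\chi+\theta\delta_j$. This law tends to $\chi$ as $\theta\downarrow0$. For small $\theta>0$,
$$
\Psi_\theta'(0)=1+\theta(j-1)>1\qquad\text{and}\qquad\Psi_\theta(\varepsilon)<\varepsilon .
$$
So $\Psi_\theta$ has a fixed point in $(0,\varepsilon)$, and Theorem 1 with $m=1$ gives an interpretation with probability in $(0,\varepsilon)$. Thus $\chi$ is critical.

Now let $\Psi''(0)=0$. By (9) and the existence of $j$, some $i\ge2$ has $h(i)=2$ and $\chi(i)>0$. Moving a small mass from $i$ to $0$ preserves $\Psi'(0)=1$ and makes $\Psi''(0)$ negative. So $\chi$ is a limit of critical laws, and is therefore critical. ∎

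## References

[AB] D. J. Aldous and A. Bandyopadhyay, *A survey of max-type recursive distributional equations*, Ann. Appl. Probab. 15 (2005), 1047–1110. arXiv:math/0401388.

[D] F. M. Dekking, *Branching processes that grow faster than binary splitting*, Amer. Math. Monthly 98 (1991), 728–731.

[J] T. Johnson, *Continuous phase transitions on Galton–Watson trees*, arXiv:2007.13864. Result numbers refer to the arXiv version.

[JPS] T. Johnson, M. Podder and F. Skerman, *Random tree recursions: which fixed points correspond to tangible sets of trees?*, Random Structures Algorithms 56 (2020). arXiv:1808.03019.

[MS] J. B. Martin and R. Stasiński, *Minimax functions on Galton–Watson trees*, arXiv:1806.07838.

[W] J. Warren, *Dynamics and endogeny for recursive processes on trees*, arXiv:math/0506038.
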